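\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\renewcommand{\S}{{\mathcal S}}

\begin{document}
\title[]{Twisted degree and internal shift of $L$-functions \\ of degree $2$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\medskip
{\bf Abstract.} Kaczorowski and Perelli proved that, under suitable hypotheses, the character twists of an $L$-function of degree 2 have degree 2 and the same internal shift. We give a self-contained proof based on Mellin inversion and Stirling's formula. It uses neither the theory of nonlinear twists nor the classification of the $L$-functions of degree less than 2. It also yields their formula for the twisted conductor, with one hypothesis fewer.

\section{Introduction}

Let
\[
F(s)=\sum_{n=1}^\infty \frac{a(n)}{n^s} \qquad\text{and}\qquad F^\chi(s)=\sum_{n=1}^\infty \frac{a(n)\chi(n)}{n^s}
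\]
be an $L$-function and its twist by a Dirichlet character $\chi$. Even when both series satisfy a functional equation, it is not clear that the two equations must be related. In Weil's converse theorem such a relation is assumed. With a view to weakening that assumption, Kaczorowski and Perelli \cite{I} showed that, in degree 2 and for suitable moduli, twisting preserves degree and internal shift. In \cite{II} they used this result to compute the twisted conductor. The purpose of this note is to give a simpler proof of the theorem in \cite{I}.

\smallskip
We need some definitions. Write $\overline F(s)=\overline{F(\overline s)}$. A non-zero Dirichlet series $F$ lies in the extended Selberg class $\S^\sharp$ if it converges absolutely for $\Re s>1$, if $(s-1)^kF(s)$ is entire of finite order for some integer $k\geq0$, and if
\[
\gamma(s)F(s)=\omega\,\overline\gamma(1-s)\overline F(1-s), \qquad \gamma(s)=Q^s\prod_{j=1}^r\Gamma(\lambda_js+\mu_j),
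\]
where $|\omega|=1$, $Q>0$, $\lambda_j>0$ and $\Re\mu_j\geq0$. Its degree, conductor and internal shift are
\[
d_F=2\sum_{j=1}^r\lambda_j,\qquad q_F=(2\pi)^{d_F}Q^2\prod_{j=1}^r\lambda_j^{2\lambda_j},\qquad \theta_F=\frac{2}{d_F}\Im\sum_{j=1}^r\mu_j,
\]
with $\theta_F=0$ if $d_F=0$. Following \cite{I}, $F$ {\it splits polynomially} at a prime $p$ if
\begin{equation}\label{split}
\sum_{p\nmid n}\frac{a(n)}{n^s}=E_p(p^{-s})F(s)
\end{equation}
for a polynomial $E_p$ with $E_p(0)=1$. It is {\it saturated} (mod $D$) if, for each $M\geq1$, each reduced class (mod $D$) contains a positive integer $\nu$ coprime to $M$ with $a(\nu)\neq0$. The conductor of $\chi$ is denoted by $f_\chi$, and $\chi^*$ is the corresponding primitive character.

\medskip
{\bf Theorem} (Kaczorowski--Perelli \cite{I}). {\sl Let $F\in\S^\sharp$ with $d_F=2$ and $q_F\in\mathbb N$, and let $D\equiv1$ {\rm (mod $q_F$)} be positive and square-free. Assume that $F$ is saturated {\rm (mod $D$)}, that it splits polynomially at the primes dividing $D$, and that $F^{\chi^*}\in\S^\sharp$ for all $\chi$ {\rm (mod $D$)}. Then each $F^{\chi^*}$ has degree $2$ and internal shift $\theta_F$.}

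\medskip
The identity that proves the Theorem also gives the main result of \cite{II}, where $\deg E_p=2$ is a hypothesis.

\medskip
{\bf Corollary.} {\sl Under the same assumptions, $\deg E_p=2$ for all $p|D$, and each $F^{\chi^*}$ has conductor $q_Ff_\chi^2$.}

\medskip
The proof in \cite{I} bounds the twisted degrees from above by means of the standard twist \cite{VI}, the analytic continuation of other nonlinear twists \cite{R1} and their general transformation formula \cite{R2}. It bounds them from below by the classification of degrees 0 and 1 \cite{KP1} and the non-existence of degrees $1<d<2$ \cite{VII}. We use none of these results. Instead we compute the Fourier series $\sum a(n)n^\kappa e(nz)$ near $z=1/D$ in two ways, once from the functional equations of the twists and once from that of $F$. For large $\Re\kappa$ the poles, and the twists whose degree is not maximal, fall into the error term. So the first computation sees only the characters giving the maximal degree, while the second sees all of them. Comparing the two settles both bounds and the internal shift at once.

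\smallskip
Several ingredients come from earlier work. The passage from a functional equation to a Fourier series is Hecke's \cite{H}. Lemma \ref{L3} is an elementary analogue of the transformation formulae for linear twists in \cite{V} and \cite{E}, and the reduction to a single $\Gamma$-factor in its proof is as in \cite{E}. Lemma \ref{L1} is a variant of \cite[Lemma 3]{I}; we obtain it, without induction, by multiplying the identities for prime moduli used in \cite{E}. Lemma \ref{L2} isolates the way saturation is applied in \cite{I}, and the use of the congruence $D\equiv1$ (mod $q_F$) in Lemma \ref{L4} is also taken from \cite{I}. Finally, an identity like \eqref{key} below is derived in \cite{II} from the Theorem, and is combined there with the non-vanishing of Gauss sums to find the conductor. Our point is that it can be proved directly, with no information on the twisted degrees, and then implies the Theorem.

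\section{Notation}

From now on $F$ and $D$ are as in the Theorem, and $\chi$ runs over the characters (mod $D$). We write $d_\chi,q_\chi,\theta_\chi$ for the invariants of $F^{\chi^*}$, and $a_\chi(n)=a(n)\chi^*(n)$. Both $a(x)$ and $a_\chi(x)$ are set equal to 0 for real $x\notin\mathbb N$.

\smallskip
As usual $s=\sigma+it$ and $e(z)=e^{2\pi iz}$, and complex powers take their principal values. For $z$ in the upper half-plane we put $y=\Im z$ and $\delta=\arg z$. We fix an integer $K\geq2$, to be chosen in Section 4, and for $G(s)=\sum b(n)n^{-s}\in\S^\sharp$ we define
\[
\Phi_G(z)=\sum_{n=1}^\infty b(n)n^\kappa e(nz), \qquad \kappa=K+i\theta_F .
\]
Note that $\kappa$ is the same for all $G$, and that $\Phi_G$ has period 1.

\smallskip
We shall use the Mellin integral
\begin{equation}\label{mellin}
e^{-v}=\frac1{2\pi i}\int_{(c)}\Gamma(u)v^{-u}\,du \qquad (c>0,\ \Re v>0).
\end{equation}
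We write $U\approx V$ if $U/V=c_0+c_1/t+O(t^{-2})$ as $t\to+\infty$, with constants $c_0\neq0$ and $c_1$. For fixed $\mu\in\mathbb C$ and $\lambda>0$, Stirling's formula then reads
\begin{equation}\label{stirling}
\Gamma(\mu\pm i\lambda t)\approx t^{\mu-1/2}(\lambda t/e)^{\pm i\lambda t}e^{-\pi\lambda t/2}.
\end{equation}
By Stirling's formula and the Phragm\'en--Lindel\"of principle, the functions in $\S^\sharp$ have polynomial growth in vertical strips.

\section{Lemmas}

\begin{lem}\label{L1}
Let $(\ell,D)=1$. There are numbers $c_\ell(\chi,m)$, only finitely many of them non-zero, such that
\[
a(x)e(\ell x/D)=\sum_\chi\sum_{m\geq1}c_\ell(\chi,m)\,a_\chi(x/m) \qquad (x>0).
\]
For every $\chi$ we have $c_\ell(\chi,1)\neq0$, and the largest $m$ with $c_\ell(\chi,m)\neq0$ is $m_\chi=\prod_{p|D/f_\chi}p^{\deg E_p}$.
\end{lem}

{\it Proof.} By the Chinese remainder theorem, $e(\ell n/D)=\prod_{p|D}e(\ell_pn/p)$ with $p\nmid\ell_p$. Expanding $e(\ell_pn/p)-1$ in the characters $\psi$ (mod $p$) gives
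\[
e(\ell_pn/p)=\Big(1-\frac p{p-1}{\bf 1}_{p\nmid n}\Big)+\sum_{\psi\ \text{non-principal}}\frac{\psi(\ell_p)\tau(\overline\psi)}{p-1}\,\psi(n),
\]
where the Gauss sums $\tau(\overline\psi)$ are non-zero. Taking the product over $p|D$ we get
\[
e(\ell n/D)=\sum_\chi g(\chi)\chi^*(n)\prod_{p|D/f_\chi}\Big(1-\frac p{p-1}{\bf 1}_{p\nmid n}\Big), \qquad g(\chi)\neq0.
\]
Twisting \eqref{split} by any Dirichlet character $\psi$ shows that inserting ${\bf 1}_{p\nmid n}$ in the series $F^\psi(s)$ multiplies it by $E_p(\psi(p)p^{-s})$. Applying this one prime at a time, we obtain
\[
\sum_{n=1}^\infty\frac{a(n)e(\ell n/D)}{n^s}=\sum_\chi g(\chi)\prod_{p|D/f_\chi}\Big(1-\frac p{p-1}E_p\big(\chi^*(p)p^{-s}\big)\Big)F^{\chi^*}(s).
\]
Let $\sum_m c_\ell(\chi,m)m^{-s}$ be the Dirichlet polynomial multiplying $F^{\chi^*}(s)$. The lemma follows, since $E_p(0)=1$ and $\chi^*(p)\neq0$ for $p|D/f_\chi$. \qed

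\begin{lem}\label{L2}
The functions $x\mapsto a_\chi(ux)$ on $(0,\infty)$, indexed by the pairs $(\chi,u)$ with $u>0$, are linearly independent.
\end{lem}

{\it Proof.} Suppose that $\sum c(\chi,u)a_\chi(ux)=0$ is a non-trivial finite relation, and let $U$ be the largest $u$ occurring with a non-zero coefficient. Let $M$ be the product of $D$ and the denominators of those ratios $u/U$ which are rational. If $(\nu,M)=1$ and $u<U$, then $u\nu/U$ is not an integer. Hence the choice $x=\nu/U$ gives
\[
a(\nu)\sum_\chi c(\chi,U)\chi(\nu)=0.
\]
By saturation, $\sum_\chi c(\chi,U)\chi$ vanishes on every reduced class (mod $D$). So all $c(\chi,U)$ are zero, a contradiction. \qed

\begin{lem}\label{L3}
Let $G(s)=\sum b(n)n^{-s}\in\S^\sharp$, fix $1<\sigma\leq K$, and put $h=d_G-1$ and $B=K+h(\sigma-\frac12)$. Uniformly in the sector $0<|z|\leq2$, $0<\delta\leq1$, we have
\begin{equation}\label{bound}
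z^{1+\kappa}\Phi_G(z)\ll|z|^\sigma\delta^{-B-1}+|z|^{-1}.
\end{equation}
If $d_G\geq2$, then in the same sector
\begin{equation}\label{formula}
z^{1+\kappa}\Phi_G(z)=C_G\sum_{n=1}^\infty\overline{b(n)}\,\xi_n^{\rho}\,e(-h\xi_n)+O\big(|z|^\sigma\delta^{1/2-B}+|z|^{-1}\big),
\end{equation}
where $C_G\neq0$ is independent of $z$, and
\[
\xi_n=\Big(\frac n{q_Gz}\Big)^{1/h},\qquad \rho=\kappa+1-\frac{d_G}2-id_G\theta_G.
\]
\end{lem}

{\it Proof.} By \eqref{mellin},
\[
z^{1+\kappa}\Phi_G(z)=\frac1{2\pi i}\int_{(-1)}G(1-s)\Gamma(1+\kappa-s)(-2\pi i)^{s-1-\kappa}z^s\,ds.
\]
The integrand decays exponentially, so we may move the line to $\Re s=\sigma$. Since $\sigma\leq K$, the only possible pole on the way is $s=0$. Its residue is a polynomial in $\log z$, hence is $O(|z|^{-1})$. The functional equation of $G$ now gives
\begin{equation}\label{integral}
z^{1+\kappa}\Phi_G(z)=\frac1{2\pi i}\int_{(\sigma)}\overline G(s)H(s)z^s\,ds+O(|z|^{-1}),
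\end{equation}
where, $\omega$ and $\gamma$ being the data of $G$,
\[
H(s)=\omega\,\frac{\overline\gamma(s)}{\gamma(1-s)}\,\Gamma(1+\kappa-s)(-2\pi i)^{s-1-\kappa}.
\]
On this line $H$ is continuous, $\overline G(s)\ll1$ and $|z^s|=|z|^\sigma e^{-\delta t}$. By \eqref{stirling},
\[
\begin{split}
\overline\gamma(s)/\gamma(1-s)&\approx t^{d_G(\sigma-1/2)-id_G\theta_G}\,q_G^{it}\,(t/2\pi e)^{id_Gt},\\
\Gamma(1+\kappa-s)(-2\pi i)^s&\approx t^{\kappa-(\sigma-1/2)}\,(t/2\pi e)^{-it},
\end{split}
\]
and therefore
\begin{equation}\label{H}
H(s)\approx t^{h(\sigma-1/2)+\kappa-id_G\theta_G}\,q_G^{it}\,(t/2\pi e)^{iht}.
\end{equation}
Thus $H(s)\ll t^B$ for $t\geq1$. For $t\leq1$ we have $H(s)\ll e^{-2|t|}$, because $\Gamma(1+\kappa-s)$ and $(-2\pi i)^s$ both decay like $e^{-\pi|t|/2}$ as $t\to-\infty$, up to powers of $|t|$. Since $h\geq-1$ we have $B>0$, and \eqref{bound} follows.

\smallskip
Now let $h\geq1$, so that $B>2$. For $\eta\in\{\rho,\rho-1\}$ put
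\[
H_\eta(s)=q_G^s\,\Gamma(hs+\eta)(2\pi ih)^{-hs-\eta}.
\]
As $\Re(hs+\rho)=B+\frac12$, we may apply \eqref{mellin} with $u=hs+\eta$ and $v=2\pi ih\xi_n$, and we get
\begin{equation}\label{exact}
\frac1{2\pi i}\int_{(\sigma)}\overline G(s)H_\eta(s)z^s\,ds=\frac1h\sum_{n=1}^\infty\overline{b(n)}\,\xi_n^\eta\,e(-h\xi_n).
\end{equation}
By \eqref{stirling} we have $H_\rho(s)\approx t^{h\sigma+\rho-1/2}q_G^{it}(t/2\pi e)^{iht}$, which by the choice of $\rho$ is the right hand side of \eqref{H}. Moreover,
\[
\frac{H_{\rho-1}(s)}{H_\rho(s)}=\frac{2\pi ih}{hs+\rho-1}=\frac{2\pi}t+O(t^{-2}).
\]
Hence there are constants $c\neq0$ and $c'$ such that
\[
H(s)=cH_\rho(s)+c'H_{\rho-1}(s)+R(s), \qquad R(s)\ll t^{B-2}\quad(t\geq1).
\]
For $t\leq1$ we have $H_\eta(s)\ll e^{-2|t|}$ as before, so $R(s)\ll e^{-2|t|}$.

\smallskip
We insert this decomposition in \eqref{integral}. By \eqref{exact}, the first term gives the main term of \eqref{formula}. The term $R$ contributes $O(|z|^\sigma\delta^{1-B})$. For the middle term we use
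\[
|e(-h\xi_n)|=e^{-2\pi h|\xi_n|\sin(\delta/h)}\leq e^{-\delta|\xi_n|}\ll(\delta|\xi_n|)^{1/2-B}
\]
together with $\Re\rho-1=B-\frac12-h\sigma$. These give
\[
\xi_n^{\rho-1}e(-h\xi_n)\ll\delta^{1/2-B}|\xi_n|^{-h\sigma}\ll\delta^{1/2-B}|z|^\sigma n^{-\sigma}.
\]
Since $\sigma>1$, the sum \eqref{exact} with $\eta=\rho-1$ is $O(|z|^\sigma\delta^{1/2-B})$. \qed

\begin{lem}\label{L4}
Let $\ell=(D-1)/q_F$. There is a constant $C\neq0$ such that, as $z\to0$ with $0<\delta\leq1/2$,
\[
\Phi_F\Big(\frac1D+z\Big)=\frac{C}{z^{2K+1}}\sum_{n=1}^\infty\overline{a(n)}\,n^{\overline\kappa}\,e\Big(\frac{\ell n}D-\frac n{q_FD^2z}\Big)+O\big(y^{-K-1/4}+|z|^{-K-2}\big).
\]
\end{lem}

{\it Proof.} Write $q=q_F$, and take $G=F$ and $\sigma=5/4$ in \eqref{formula}. Then $h=1$, $B=K+3/4$ and $\rho=\overline\kappa$. Since $y\asymp|z|\delta$, in the sector of Lemma \ref{L3} we obtain
\begin{equation}\label{fricke}
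\Phi_F(z)=\frac{C_1}{z^{2K+1}}\,\overline{\Phi_F\Big(\frac1{q\overline z}\Big)}+O\big(y^{-K-1/4}+|z|^{-K-2}\big), \qquad C_1\neq0.
\end{equation}
We apply \eqref{fricke} successively at the points $z_1=1/D+z$,
\[
z_2=\frac1{q\overline{z_1}}-\ell=\frac{1-D(D-1)\overline z}{q(1+D\overline z)} \qquad\text{and}\qquad z_3=\frac1{q\overline{z_2}}-1=\frac{D^2z}{1-D(D-1)z},
\]
using the periodicity of $\Phi_F$ between the steps. As $z\to0$ we have $z_1\to1/D$, $z_2\to1/q$, $z_3\sim D^2z$ and $\Im z_j\asymp y$. So the three points lie in the sector, the factors $1/z_1$ and $1/z_2$ are bounded, and
\[
\Phi_F(z_1)=\frac{C_1|C_1|^2}{(z_1\overline{z_2}z_3)^{2K+1}}\sum_{n=1}^\infty\overline{a(n)}\,n^{\overline\kappa}\,e\Big(-\frac n{qz_3}\Big)+O\big(y^{-K-1/4}+|z|^{-K-2}\big).
\]
It remains to note that $z_1\overline{z_2}z_3=Dz/q$ and $1/(qz_3)=1/(qD^2z)-\ell/D$. \qed

\section{Proof of the theorem}

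Let $d=\max_\chi d_\chi$ and $h=d-1$. The principal character gives $F$ itself, so $d\geq2$. Choose $K\geq2d$ so large that $(d-d_\chi)(2K-1)>1$ whenever $d_\chi<d$. We let $T\to+\infty$ and set
\[
w=T-i,\qquad z=w^{-h},\qquad N=T^{K+1-d/2}.
\]
Then $|z|\asymp T^{-h}$, $\delta\asymp T^{-1}$, $y\asymp T^{-d}$ and $|z|^{-1}=o(N)$. For real $\theta$ and $x>0$ put
\[
W(\theta,x)=(x^{1/h}w)^{\rho(\theta)}\,e(-hx^{1/h}w),\qquad \rho(\theta)=\kappa+1-\frac d2-id\theta.
\]
We compute $S=z^{1+\kappa}\Phi_F(1/D+z)$ in two ways, up to an error $o(N)$. Sums over $x$ are taken over the positive reals at which the summand is non-zero.

\smallskip
First, Lemma \ref{L1} gives
\[
S=\sum_\chi\sum_m\frac{c_1(\chi,m)}m\,(mz)^{1+\kappa}\Phi_{F^{\chi^*}}(mz).
\]
We apply Lemma \ref{L3} to $F^{\chi^*}$ at the point $mz$, with $\sigma=K$. Then
\[
|z|^\sigma\delta^{-B}\asymp NT^{-1/2-(d-d_\chi)(K-1/2)}.
\]
If $d_\chi<d$, the corresponding term is $o(N)$ by \eqref{bound} and the choice of $K$. If $d_\chi=d$, the error in \eqref{formula} is $O(N/T+|z|^{-1})=o(N)$, and $\xi_n=x^{1/h}w$ with $x=n/(mq_\chi)$. Hence, with constants $C_\chi\neq0$,
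\begin{equation}\label{first}
S=\sum_{\chi:\,d_\chi=d}C_\chi\sum_m\frac{c_1(\chi,m)}m\sum_x\overline{a_\chi(mq_\chi x)}\,W(\theta_\chi,x)+o(N).
\end{equation}

\smallskip
Secondly, we multiply the formula in Lemma \ref{L4} by $z^{1+\kappa}$. The error becomes $O(NT^{-d/4}+|z|^{-1})=o(N)$. If $d>2$, the main term tends to 0, because $\Im(-1/z)=y/|z|^2\asymp T^{d-2}$. If $d=2$, then $1/z=w$ and $\rho(\theta_F)=\overline\kappa$, so the main term is a non-zero constant times
\[
\sum_{n=1}^\infty\overline{a(n)e(-\ell n/D)}\;W\Big(\theta_F,\frac n{q_FD^2}\Big).
\]
Since $\ell q_F=D-1$, we have $(\ell,D)=1$, and Lemma \ref{L1} applies with $-\ell$. Thus in both cases
\begin{equation}\label{second}
S=C'\sum_\chi\sum_m\overline{c_{-\ell}(\chi,m)}\sum_x\overline{a_\chi(q_FD^2x/m)}\,W(\theta_F,x)+o(N),
\end{equation}
where $C'=0$ if $d>2$ and $C'\neq0$ if $d=2$.

\smallskip
Subtracting \eqref{second} from \eqref{first} we get $\sum_{\theta,x}A(\theta,x)W(\theta,x)=o(N)$. Here $\theta$ takes finitely many values, $x$ runs over finitely many sets of the form $u\mathbb N$, and $A(\theta,x)\ll x^2$. We claim that all $A(\theta,x)$ vanish. Indeed, dividing by $T^{\kappa+1-d/2}$ and using $w/T\to1$, we find that
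\[
\sum_{\theta,x}A^*(\theta,x)\,T^{-id\theta}e(-hx^{1/h}T)\to0,
\]
where the numbers $A^*(\theta,x)=A(\theta,x)x^{\rho(\theta)/h}e^{-2\pi hx^{1/h}}$ are absolutely summable. For real $\alpha$ and $\beta$ not both zero, $\int_1^UT^{i\alpha}e(\beta T)\,dT/T$ is bounded as $U\to\infty$. So the functions $T^{-id\theta}e(-hx^{1/h}T)$ are orthonormal with respect to the mean value $\lim_{U\to\infty}(\log U)^{-1}\int_1^U(\cdot)\,dT/T$. Taking this mean value termwise against any one of them proves the claim.

\smallskip
After complex conjugation, the claim says that for all real $\theta$ and all $x>0$
\begin{equation}\label{key}
\sum_{\substack{\chi:\,d_\chi=d\\ \theta_\chi=\theta}}\sum_m\frac{\overline{C_\chi c_1(\chi,m)}}m\,a_\chi(mq_\chi x)
={\bf 1}_{\theta=\theta_F}\,\overline{C'}\sum_\chi\sum_mc_{-\ell}(\chi,m)\,a_\chi\Big(\frac{q_FD^2x}m\Big).
\end{equation}
By Lemma \ref{L2}, the same functions $a_\chi(ux)$ occur with a non-zero coefficient on both sides. Choose $\theta=\theta_\chi$ for some $\chi$ with $d_\chi=d$. Since $c_1(\chi,1)\neq0$, the left hand side is non-trivial. Hence so is the right hand side, which forces $d=2$ and $\theta=\theta_F$. But then every character occurs on the right, since $c_{-\ell}(\chi,1)\neq0$ for all $\chi$. Therefore every character occurs on the left, that is, $d_\chi=2$ and $\theta_\chi=\theta_F$ for all $\chi$ (mod $D$). \qed

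\medskip
{\it Proof of the Corollary.} Take $\theta=\theta_F$ in \eqref{key} and fix $\chi$. The largest $u$ for which $a_\chi(ux)$ occurs is $m_\chi q_\chi$ on the left and $q_FD^2$ on the right, so $m_\chi q_\chi=q_FD^2$. For the principal character this reads $\prod_{p|D}p^{\deg E_p}=D^2$, whence $\deg E_p=2$ for all $p|D$. Thus $m_\chi=(D/f_\chi)^2$ and $q_\chi=q_Ff_\chi^2$. \qed

\begin{thebibliography}{99}

\bibitem{H} E.Hecke - {\sl \"Uber die Bestimmung Dirichletscher Reihen durch ihre Funktionalgleichung} - Math. Ann. {\bf 112} (1936), 664--699.

\bibitem{KP1} J.Kaczorowski, A.Perelli - {\sl On the structure of the Selberg class, I: $0\leq d\leq1$} - Acta Math. {\bf 182} (1999), 207--241.

\bibitem{V} J.Kaczorowski, A.Perelli - {\sl On the structure of the Selberg class, V: $1<d<5/3$} - Invent. Math. {\bf 150} (2002), 485--516.

\bibitem{VI} J.Kaczorowski, A.Perelli - {\sl On the structure of the Selberg class, VI: non-linear twists} - Acta Arith. {\bf 116} (2005), 315--341.

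\bibitem{VII} J.Kaczorowski, A.Perelli - {\sl On the structure of the Selberg class, VII: $1<d<2$} - Ann. of Math. {\bf 173} (2011), 1397--1441.

\bibitem{E} J.Kaczorowski, A.Perelli - {\sl Twists, Euler products and a converse theorem for $L$-functions of degree $2$} - Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 14} (2015), 441--480.

\bibitem{R1} J.Kaczorowski, A.Perelli - {\sl Twists and resonance of $L$-functions, I} - J. Eur. Math. Soc. {\bf 18} (2016), 1349--1389.

\bibitem{R2} J.Kaczorowski, A.Perelli - {\sl Twists and resonance of $L$-functions, II} - Int. Math. Res. Not. (2016); arXiv:1507.07177.

\bibitem{I} J.Kaczorowski, A.Perelli - {\sl On the invariants of $L$-functions of degree $2$, I: twisted degree and internal shift} - arXiv:2405.03186.

\bibitem{II} J.Kaczorowski, A.Perelli - {\sl On the invariants of $L$-functions of degree $2$, II: twisted conductor} - arXiv:2611.21046.

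\end{thebibliography}

\end{document}
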